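\documentclass[a4paper,10pt]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xham}{\mathfrak{X}_{\mathrm{ham}}}
\newcommand{\Cartan}{\mathfrak{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cour}{\mathrm{Cour}}
\newcommand{\Rog}{\mathrm{Rog}}
\newcommand{\Getz}{\mathsf{G}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
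\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\curv}{curv}

\title{A short construction of the $L_\infty$-morphisms\\
between twisted and untwisted higher Courant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{$L_\infty$-morphisms between twisted Courant $r$-Lie algebras and
untwisted Courant $(r{+}1)$-Lie algebroids} [arXiv, February 2026], Fiorenza and
Miti answer a question of Zambon. Given a closed $(r{+}1)$-form $\sigma$, they
connect Rogers' algebra of observables, the $\sigma$-twisted higher Courant
algebra and the next untwisted one by a diagram of homotopy fiber sequences. We
give a shorter proof of their theorem, which also computes the induced morphisms.
The one between the Courant algebras is represented by the strict map
$(X,\xi)\mapsto(X,\iota_X\sigma)$, and the $L_\infty$-relations in the diagram
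come down to the fact that exact forms are closed. The one defined on observables
is obtained by multiplying two exponentials.
\end{abstract}

\tableofcontents

%=================================================
\section{Introduction}
%=================================================

Roytenberg and Weinstein \cite{RW98} found that the sections of a Courant
algebroid are part of a two-term $L_\infty$-algebra. Using Getzler's derived
brackets \cite{Get10}, Zambon \cite{Zam12} extended this to the bundle
$TM\oplus\wedge^{r-1}T^*M$ twisted by a closed form $\sigma\in\Omega^{r+1}(M)$,
and obtained an $r$-term $L_\infty$-algebra $\Cour^{r-1}_\sigma$. The same form
defines Rogers' $L_\infty$-algebra of observables $\Rog^{r-1}_\sigma$
\cite{Rog12}. These algebras are related by morphisms
\[
 \Rog^{r-1}_\sigma\longrightarrow\Cour^{r-1}_\sigma\longrightarrow\Cour^{r},
\]
where the last term is untwisted. The first is due to Rogers \cite{Rog13} for
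$r=2$, and Miti and Zambon \cite{MZ25} gave explicit formulas for all $r$. Zambon
constructed a morphism of the second kind for $r=1$ \cite[Thm.~7.1]{Zam12} and
asked for one in every degree.

Fiorenza and Miti \cite{FMi26} answered this question by realizing both arrows as
maps between homotopy fibers. They work with the differential graded Lie algebra
(DGLA) $\g_r=\Cartan\ltimes\Omega(M)[r]$, where $\Cartan$ is spanned by
contractions and Lie derivatives, and with its twist $\g_{r,\sigma}$. They check
the relations for an $L_\infty$-morphism $\g_r\to\g_{r+1}$ case by case, twist it
to a morphism $\Phi_\sigma$, and sum a gauge series by induction on the arity in
a Chevalley--Eilenberg DGLA built from the Nijenhuis--Richardson product.

Our proof avoids these computations. It starts from the remark that there is a
\emph{strict} morphism $\Gamma\colon\g_{r,\sigma}\to\g_{r+1}$: forget the forms,
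then conjugate by $\sigma$, which has degree zero in $\g_{r+1}$. To compare it
with $\Phi_\sigma$, we write a Maurer--Cartan element of $\g_{r,\sigma}$ as a
pair $\pair\nabla\theta$ consisting of a differential and a $\nabla$-closed form.
If $Q$ is the projection onto the forms whose degree has the parity of $r+1$, then
\[
 \Gamma\pair\nabla\theta=\pair\nabla{\nabla\sigma},\qquad
 \Phi_\sigma\pair\nabla\theta=\pair\nabla{\nabla Q\theta}.
\]
Thus $\Phi_\sigma$ is an $L_\infty$-morphism because $\nabla^2=0$, and the segment
from $\sigma$ to $Q\theta$ is a homotopy from $\Gamma$ to $\Phi_\sigma$. The
morphism on observables comes from conjugating such a pair by the exponential of
a contraction.

\medskip
The following are Theorems A, B and C of \cite{FMi26}, with a description of the
induced morphisms added. They hold for every $r\geq1$ and every closed $\sigma$.

\begin{bigthm}[The small model]\label{thm:A}
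The $L_\infty$-algebra $\Cour^{r-1}_\sigma$ is a model for the homotopy fiber of
$\g_{r,\sigma}^{\geq0}\hookrightarrow\g_{r,\sigma}$.
\end{bigthm}

\begin{bigthm}[From the twisted to the untwisted Courant algebra]\label{thm:B}
There is an $L_\infty$-morphism $\Phi_\sigma\colon\g_{r,\sigma}\to\g_{r+1}$ whose
only nonzero components are, up to skew-symmetry,
\begin{equation}\label{eq:Phi}
 (\Phi_\sigma)_1(\Lie_X+\iota_Y+\xi)=\Lie_X+\iota_Y+(d\xi+\iota_Y\sigma),\qquad
 (\Phi_\sigma)_2(\iota_Y,\xi)=\iota_Y\xi ,
\end{equation}
for vector fields $X,Y$ and forms $\xi$. It restricts to a morphism
$\g_{r,\sigma}^{\geq0}\to\g_{r+1}^{\geq0}$. The morphism induced on homotopy
fibers is represented by the strict morphism
\[
 \Psi\colon\Cour^{r-1}_\sigma\to\Cour^r,\qquad \Psi(X,\xi)=(X,\iota_X\sigma),
\]
which vanishes in negative degrees.
\end{bigthm}

\begin{bigthm}[From observables to the twisted Courant algebra]\label{thm:C}
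Let $\Xham$ be the Lie algebra of Hamiltonian vector fields and
$\iota_\infty\sigma$ the family of iterated contractions with $\sigma$. The square
\[
\begin{tikzcd}[column sep=large]
 \Xham\ar[r,"\iota_\infty\sigma"]\ar[d,"\Lie"'] &
 (\Omega^0\to\cdots\to\Omega^{r-1}\to d\Omega^{r-1})\ar[d,hook]\\
 \g_{r,\sigma}^{\geq0}\ar[r,hook]\ar[ur,Rightarrow] & \g_{r,\sigma}
\end{tikzcd}
\]
of $L_\infty$-morphisms commutes up to the gauge homotopy $e^{t\iota}$. On homotopy
fibers it induces a morphism $\Rog^{r-1}_\sigma\to\Cour^{r-1}_\sigma$, represented
by the $L_\infty$-embedding \eqref{eq:embedding}.
\end{bigthm}

Several of our tools are known. The nonpositive truncation of $\g_{r,\sigma}$
appears in work of Uribe \cite{Uri13}, who describes $L_\infty$-lifts of actions
to it as cocycles for a BRST differential. Lemma~\ref{lem:pairs} is a version of
that description. The conjugation formula \eqref{eq:kalkman} is the
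Mathai--Quillen--Kalkman identity \cite{MQ86,Kal93}, and it appears as a gauge
equivalence in \cite{FMar12}. The homotopy fiber statements in
Lemmas~\ref{lem:getzler} and~\ref{lem:rogers} are due to \cite{FMan07,Get10,Ban15}
and to \cite{FRS14} respectively, and we include their proofs. Equation
\eqref{eq:rogersMC} is the one used for homotopy moment maps in \cite{FLZ15}. What
we add is the parity formula for $\Phi_\sigma$, the resulting reduction to a strict
morphism, and the derivation of the whole diagram from these formulas. No result
of \cite{FMi26} or \cite{MZ25} is used.

\medskip
Section~\ref{sec:background} recalls the two $L_\infty$-algebras.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:B}, and
Theorem~\ref{thm:C} in Section~\ref{sec:C}. Subsection~\ref{sec:linear}, which is
not needed for these proofs, extends Zambon's formula for $r=1$ to all $r$.
Section~\ref{sec:outlook} contains closing remarks, and the Appendix collects signs
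and standard facts on homotopy fibers.

\subsection*{Notations and conventions}

We fix a manifold $M$, an integer $r\geq1$ and a closed $(r{+}1)$-form $\sigma$.
We write $\Omega$ for the de Rham complex and $\X$ for the vector fields.
Differentials have degree $+1$. The Bernoulli numbers are given by
$z/(e^z-1)=\sum B_nz^n/n!$.

The letter $A$ denotes an arbitrary nilpotent (so non-unital) differential graded
commutative $\mathbb R$-algebra, with differential $\delta$. Multilinear maps are
extended to $A\otimes-$ by the Koszul rule. For instance
$\Lie_{b\otimes X}=b\otimes\Lie_X$ and $\iota_{b\otimes X}=(-1)^{|b|}b\otimes\iota_X$.
A \emph{Maurer--Cartan element of $L$} always means one of $A\otimes L$. A sequence
of multilinear maps $(f_k)$ is an $L_\infty$-morphism exactly when its generating
series $f(u)=f_1(u)+\frac12f_2(u,u)+\cdots$ preserves Maurer--Cartan elements, and a
morphism is determined by its effect on them (Appendix~\ref{app:MC}).

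For a DGLA $\g$, let $\partial$ be the total differential of $A\otimes\g$. An
element $h$ of degree zero acts on Maurer--Cartan elements by the gauge action
\begin{equation}\label{eq:gauge}
 \partial+e^h\star u=e^{\ad_h}(\partial+u),\qquad\text{that is,}\qquad
 e^h\star u=u+\frac{e^{\ad_h}-1}{\ad_h}\bigl([h,u]-\partial h\bigr).
\end{equation}
A homotopy between morphisms with target $L$ is an $L_\infty$-morphism with target
$L[t,dt]$. Let $f$ be an $L_\infty$-morphism into $\g$, and let $h(u)$ be a
$\g$-valued power series of degree zero without constant term. Then
$u\mapsto e^{th(u)}\star f(u)$, computed over $A[t,dt]$, is a homotopy from $f$ to
an $L_\infty$-morphism $e^h\star f$.

%=================================================
\section{Background}\label{sec:background}
%=================================================

\subsection{Higher Courant \texorpdfstring{$L_\infty$}{L-infinity}-algebras}

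Let $(\g,d_\g)$ be a DGLA. Let $p\colon\g^{<0}\to\g^0$ be equal to $d_\g$ on
$\g^{-1}$ and to zero in lower degrees. Getzler's derived brackets on $\g^{<0}$ are
\begin{equation}\label{eq:derived}
 q_1=d_\g-p,\qquad
 q_{n+1}(a_0,\dots,a_n)=-\frac{B_n}{n!}\sum_{\pi\in S_{n+1}}\pm
 [\cdots[pa_{\pi(0)},a_{\pi(1)}],\dots,a_{\pi(n)}]\quad(n\geq1),
\end{equation}
with Koszul signs.\footnote{The coefficient is the one given by the mapping cone
formulas of \cite{FMan07,Ban15}. In \cite{Get10} it is printed as
$(-1)^nB_n/n!$, which differs by a sign for even $n$.}
They are the symmetric form of an $L_\infty$-structure on
$\Getz(\g)=\g^{<0}[-1]$ \cite{Get10,Ban15}. Accordingly, we view Maurer--Cartan
elements of $\Getz(\g)$ as elements of degree zero of $A\otimes\g^{<0}$. By
\eqref{eq:derived}, a DGLA morphism $\g\to\h$ restricts to a strict morphism
$\Getz(\g)\to\Getz(\h)$.

\begin{lemma}\label{lem:getzler}
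An element $a\in A\otimes\g^{<0}$ of degree zero is Maurer--Cartan in $\Getz(\g)$
if and only if $e^{-a}\star0\in A\otimes\g^{\geq0}$, and then $e^{-a}\star0=pa$.
The map $p$ and the path $e^{-ta}\star0$ exhibit $\Getz(\g)$ as a homotopy fiber of
$\g^{\geq0}\hookrightarrow\g$.
\end{lemma}

\begin{proof}
Put $\rho=[-,a]$. By \eqref{eq:derived} and \eqref{eq:gauge},
\[
 \delta a+\sum_{k\geq1}\frac1{k!}q_k(a,\dots,a)=\partial a-\frac{\rho}{e^\rho-1}\,pa
 =\frac{\rho}{e^\rho-1}\bigl(e^{-a}\star0-pa\bigr).
\]
Since $\rho$ lowers the degree in $\g$, the component of
$e^{-a}\star0=\frac{e^\rho-1}{\rho}\partial a$ in $A\otimes\g^{\geq0}$ is always
$pa$. This proves the first claim. For the second, we use the criterion of
Appendix~\ref{app:fiber}. The shifted cone of the inclusion projects
quasi-isomorphically onto $(\g/\g^{\geq0})[-1]$, and the composite map from
$\g^{<0}[-1]$ is an isomorphism.
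\end{proof}

\begin{definition}[\cite{Zam12}]\label{def:courant}
Let $\mathfrak G_{r,\sigma}=C^\infty(T^*[r]T[1]M)[r]$, with its Poisson bracket and
the differential $\{\mathcal S+\sigma,-\}$. Here $\mathcal S$ is the fiberwise
linear function defined by the vector field $d$ on $T[1]M$. The \emph{twisted higher
Courant algebra} $\Cour^{r-1}_\sigma$ is the complex
\[
 \Omega^0\to\cdots\to\Omega^{r-2}\to\X\oplus\Omega^{r-1},
\]
in degrees $1-r,\dots,0$, with the derived brackets of $\mathfrak G_{r,\sigma}$.
Forms are regarded as fiberwise constant functions, and $X\in\X$ as the fiberwise
linear function defined by $\iota_X$. Replacing $(r,\sigma)$ by $(r+1,0)$ gives
$\Cour^r$.
\end{definition}

\subsection{The \texorpdfstring{$L_\infty$}{L-infinity}-algebra of observables}

A pair $(X,\xi)\in\X\oplus\Omega^{r-1}$ is \emph{Hamiltonian} if
$\iota_X\sigma+d\xi=0$. The vector fields occurring in such pairs form the Lie
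algebra $\Xham$, and they satisfy $\Lie_X\sigma=0$.

\begin{definition}[\cite{Rog12,FRS14}]
The $L_\infty$-algebra $\Rog^{r-1}_\sigma$ is the complex
$\Omega^0\to\cdots\to\Omega^{r-2}\to\{\text{Hamiltonian pairs}\}$, in degrees
$1-r,\dots,0$. Its brackets of arity $k\geq2$ vanish unless all entries have degree
zero, and
\[
 \ell_k\bigl((X_1,\xi_1),\dots,(X_k,\xi_k)\bigr)
 =(-1)^{k+1}\iota_{X_1}\cdots\iota_{X_k}\sigma ,
\]
where $\ell_2$ also has the vector field component $[X_1,X_2]$.
\end{definition}

We write $T$ for the complex $\Omega^0\to\cdots\to\Omega^{r-1}\to d\Omega^{r-1}$ in
degrees $-r,\dots,0$, seen as an abelian DGLA. The multilinear maps from $\Xham$ to
$T$ in Theorem~\ref{thm:C} are
\[
 (\iota_\infty\sigma)_k(X_1,\dots,X_k)=-\iota_{X_1}\cdots\iota_{X_k}\sigma .
\]

%=================================================
\section{The morphism from the twisted to the untwisted Courant algebra}\label{sec:B}
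%=================================================

\subsection{The Cartan DGLA and the small model}

Consider the graded Lie algebra $\Der(\Omega)\ltimes\Omega[r]$, in which forms
commute with each other and $[c,\xi]=c(\xi)$ for a derivation $c$. By the Cartan
identities, $\Cartan=\iota_\X\oplus\Lie_\X$ is a subalgebra of $\Der(\Omega)$ stable
under $[d,-]$.

\begin{definition}[\cite{FMi26}]
The DGLA $\g_{r,\sigma}$ is $\Cartan\ltimes\Omega[r]$, with differential given by
the bracket with the element $(d,\sigma)$ of $\Der(\Omega)\ltimes\Omega[r]$:
\[
 \iota_X\mapsto\Lie_X+\iota_X\sigma,\qquad \Lie_X\mapsto-\Lie_X\sigma,\qquad
 \xi\mapsto d\xi .
\]
We put $\g_r=\g_{r,0}$. Note that
$\g_{r,\sigma}^{<0}=\iota_\X\oplus\Omega^{<r}$ and
$\g_{r,\sigma}^{\geq0}=\Lie_\X\oplus\Omega^{\geq r}$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the definition of the Poisson bracket on a shifted cotangent bundle, the
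fiberwise affine functions on $T^*[r]T[1]M$ form the graded Lie algebra
$\Der(\Omega)\ltimes\Omega[r]$. In it $\mathcal S+\sigma$ is the element
$(d,\sigma)$. So $\g_{r,\sigma}$ is a sub-DGLA of $\mathfrak G_{r,\sigma}$, and its
negative part is the space in Definition~\ref{def:courant}. Hence
$\Cour^{r-1}_\sigma=\Getz(\g_{r,\sigma})$, and Lemma~\ref{lem:getzler} applies.
\end{proof}

\subsection{A strict morphism}

\begin{lemma}\label{lem:Gamma}
The map $\Gamma\colon\g_{r,\sigma}\to\g_{r+1}$ given by $\Gamma(c+\xi)=c+c(\sigma)$,
for $c\in\Cartan$ and $\xi\in\Omega$, is a DGLA morphism. The morphism it induces on
homotopy fibers is $\Psi$.
\end{lemma}

\begin{proof}
In $\g_{r+1}$ the form $\sigma$ is a cocycle of degree zero with $\ad_\sigma^2=0$,
so $e^{-\ad_\sigma}$ is a DGLA automorphism. The map $\Gamma$ is the composite
\[
 \g_{r,\sigma}\twoheadrightarrow\Cartan\hookrightarrow\g_{r+1}
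 \xrightarrow{\ e^{-\ad_\sigma}\ }\g_{r+1}.
\]
Its restriction to negative degrees is $\Psi$, which is therefore a strict
morphism. Finally, $\Gamma$ sends the path $e^{-ta}\star0$ to $e^{-t\Psi a}\star0$.
\end{proof}

\subsection{The parity formula}

Let $\Omega_A=(\mathbb R\oplus A)\otimes\Omega$, with its total grading and the
differential $D=\delta+d$. The space $A\otimes\Cartan$ acts faithfully on it. An
element $c+\omega$ of degree one of $A\otimes\g_{r,\sigma}$, with
$c\in A\otimes\Cartan$ and $\omega\in A\otimes\Omega$, will be written as
\[
 \pair\nabla\theta,\qquad\text{where}\quad \nabla=D+c,\quad\theta=\sigma+\omega .
\]
The form $\theta$ has total degree $r+1$. For $\g_{r+1}$ we use the same notation
with $(r+1,0)$ in place of $(r,\sigma)$.

\begin{lemma}\label{lem:pairs}
The element $\pair\nabla\theta$ is Maurer--Cartan if and only if $\nabla^2=0$ and
$\nabla\theta=0$. If $k\in A\otimes\Cartan$ and $\beta\in A\otimes\Omega[r]$ have
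degree zero, then
\[
 e^k\star\pair\nabla\theta=\pair{e^k\nabla e^{-k}}{e^k\theta},\qquad
 e^\beta\star\pair\nabla\theta=\pair\nabla{\theta-\nabla\beta}.
\]
\end{lemma}

\begin{proof}
Inside $\End(\Omega_A)\ltimes\Omega_A[r]$, the differential of
$A\otimes\g_{r,\sigma}$ is the bracket with $(D,\sigma)$. So the Maurer--Cartan
equation says that $\frac12[(\nabla,\theta),(\nabla,\theta)]=(\nabla^2,\nabla\theta)$
vanishes. By \eqref{eq:gauge}, the gauge action is the adjoint action on
$(\nabla,\theta)$.
\end{proof}

Let $Q$ be the projection of $\Omega_A$ onto the components whose form degree is
congruent to $r+1$ modulo $2$.

\begin{lemma}\label{lem:parity}
On Maurer--Cartan elements, the generating series of the maps \eqref{eq:Phi} is
\[
 \Phi_\sigma\pair\nabla\theta=\pair\nabla{\nabla Q\theta}.
\]
\end{lemma}

\begin{proof}
Write $\nabla=\delta+d+\Lie_x+\iota_y$, with $x\in A^1\otimes\X$ and
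$y=\sum e_j\otimes Y_j\in A^2\otimes\X$, and write $\theta=\sigma+\sum b_i\otimes\xi_i$
with homogeneous summands. The operators $\delta$ and $\Lie_x$ preserve the form
degree, while $d$ and $\iota_y$ change it by one. Since $\nabla\theta=0$,
\[
 \nabla Q\theta=[\nabla,Q]\theta=(d+\iota_y)(2Q-1)\theta .
\]
The operator $2Q-1$ fixes $\sigma$ and multiplies $b_i\otimes\xi_i$ by
$(-1)^{|b_i|}$. This cancels the sign produced when $d+\iota_y$ passes $b_i$. So
\[
 \nabla Q\theta=\sum_i b_i\otimes d\xi_i+\sum_j e_j\otimes\iota_{Y_j}\sigma
 +\sum_{i,j}e_jb_i\otimes\iota_{Y_j}\xi_i ,
\]
and these are the three form-valued terms of \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $u=\pair\nabla{\sigma+\omega}$ be a Maurer--Cartan element of $\g_{r,\sigma}$.
Since $D\sigma=0$, we have $\Gamma(u)=\pair\nabla{\nabla\sigma}$. Since
$Q\sigma=\sigma$, Lemmas~\ref{lem:parity} and~\ref{lem:pairs} give
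\begin{equation}\label{eq:PhiGamma}
 \Phi_\sigma(u)=\pair\nabla{\nabla\sigma+\nabla Q\omega}=e^{-Q\omega}\star\Gamma(u).
\end{equation}
This is a Maurer--Cartan element. Hence $\Phi_\sigma$ is an $L_\infty$-morphism, and
$e^{-tQ\omega}\star\Gamma(u)$ is a homotopy from $\Gamma$ to $\Phi_\sigma$.

The projection $Q$ kills $\Omega^r$, so it maps $\Omega^{\geq r}$ into
$\Omega^{\geq r+1}\subset\g_{r+1}^{\geq0}$. Therefore the whole homotopy, including
its endpoint $\Phi_\sigma$, restricts to the nonnegative parts. It follows that
$\Phi_\sigma$ and $\Gamma$ induce homotopic morphisms of homotopy fibers, and
Lemma~\ref{lem:Gamma} concludes the proof.
\end{proof}

%=================================================
\section{The morphism from observables to the twisted Courant algebra}\label{sec:C}
%=================================================

Let $x=\sum b_i\otimes X_i\in A^1\otimes\X$. Then $\iota_x$ is an operator of degree
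zero on $\Omega_A$. The Cartan identities give $[D,\iota_x]=\Lie_x-\iota_{\delta x}$
and $[\Lie_x,\iota_x]=-\iota_{[x,x]}$, and contractions commute with each other.
Hence
\begin{equation}\label{eq:kalkman}
 e^{-\iota_x}De^{\iota_x}=D+\Lie_x-\iota_{\delta x+\frac12[x,x]} .
\end{equation}
Moreover,
\begin{equation}\label{eq:powers}
 \frac{1}{k!}\,\iota_x^k\sigma=(-1)^k\sum_{i_1<\dots<i_k}
 b_{i_k}\cdots b_{i_1}\otimes\iota_{X_{i_1}}\cdots\iota_{X_{i_k}}\sigma .
\end{equation}
For Hamiltonian $X_i$, the sign rule \eqref{eq:signs} shows that \eqref{eq:powers}
is the term of arity $k$ in the generating series of $\iota_\infty\sigma$. For
$k\geq2$ it is also the form-valued term of arity $k$ in the Maurer--Cartan equation
of $\Rog^{r-1}_\sigma$.

\begin{lemma}\label{lem:gauge}
One has $e^\iota\star\Lie=\iota_\infty\sigma$. In particular $\iota_\infty\sigma$ is
an $L_\infty$-morphism, and $e^{t\iota}\star\Lie$ is a homotopy filling the square of
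Theorem~\ref{thm:C}.
\end{lemma}

\begin{proof}
The map $\Lie$ is a DGLA morphism because Hamiltonian vector fields preserve
$\sigma$. If $x$ is a Maurer--Cartan element of $\Xham$, then Lemma~\ref{lem:pairs}
and \eqref{eq:kalkman} give
\[
 e^{\iota_x}\star\Lie_x=e^{\iota_x}\star\pair{D+\Lie_x}{\sigma}
 =\pair{D}{e^{\iota_x}\sigma}=(\iota_\infty\sigma)(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rogers}
The Maurer--Cartan elements of $\Rog^{r-1}_\sigma$ are the pairs $(x,\eta)$, where
$x$ is a Maurer--Cartan element of $\Xham$ and $\eta\in A\otimes\Omega^{<r}$ has total
degree $r$, such that
\begin{equation}\label{eq:rogersMC}
 D\eta+(e^{\iota_x}-1)\sigma=0,\qquad\text{that is,}\qquad
 e^\eta\star0=(\iota_\infty\sigma)(x)\ \text{ in }A\otimes T .
\end{equation}
The projection to $\Xham$ and the path $e^{t\eta}\star0$ exhibit $\Rog^{r-1}_\sigma$
as a homotopy fiber of $\iota_\infty\sigma$.
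\end{lemma}

\begin{proof}
The component of \eqref{eq:rogersMC} of form degree $r$ is the condition defining
Hamiltonian pairs. By \eqref{eq:powers}, the lower components are the form-valued
part of the Maurer--Cartan equation. Its remaining part is
$\delta x+\frac12[x,x]=0$.

The shifted cone of $(\iota_\infty\sigma)_1$ is
$\Omega^0\to\cdots\to\Xham\oplus\Omega^{r-1}\to d\Omega^{r-1}$. The last arrow is
onto, and its kernel is the space of Hamiltonian pairs. So $\Rog^{r-1}_\sigma$
includes quasi-isomorphically, which is the criterion of Appendix~\ref{app:fiber}.
\end{proof}

We need one identity in the gauge group of $\g_{r,\sigma}$. For
$\alpha\in A\otimes\Omega$ of total degree $r$, exponentiating the matrix
$\left(\begin{smallmatrix}\iota_x&\alpha\\0&0\end{smallmatrix}\right)$ gives
\begin{equation}\label{eq:affine}
 e^{\iota_x+\alpha}=e^{\gamma}e^{\iota_x}=e^{\iota_x}e^{\beta},\qquad
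 \gamma=\frac{e^{\iota_x}-1}{\iota_x}\,\alpha,\qquad
 \beta=\frac{1-e^{-\iota_x}}{\iota_x}\,\alpha .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:gauge} and~\ref{lem:rogers} and Theorem~\ref{thm:A}, it remains to
compute the induced morphism. Let $(x,\eta)$ be a Maurer--Cartan element of
$\Rog^{r-1}_\sigma$. Then $e^\eta$ carries $0$ to $(\iota_\infty\sigma)(x)$, and
$e^{-\iota_x}$ carries this to $\Lie_x$. The induced morphism concatenates the two
paths. By Appendix~\ref{app:fiber}, the result is the path $e^{-ta}\star0$ with
$e^{-a}=e^{-\iota_x}e^{\eta}$. By \eqref{eq:affine},
\begin{equation}\label{eq:embedding}
 a=\iota_x-\frac{\iota_x}{e^{\iota_x}-1}\,\eta
  =\iota_x-\sum_{n\geq0}\frac{B_n}{n!}\,\iota_x^n\,\eta .
\end{equation}
This lies in $A\otimes\g_{r,\sigma}^{<0}$, and $e^{-a}\star0=\Lie_x$ lies in
$A\otimes\g_{r,\sigma}^{\geq0}$. By Lemma~\ref{lem:getzler}, $a$ is a Maurer--Cartan
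element of $\Cour^{r-1}_\sigma$, with $pa=\Lie_x$. So $(x,\eta)\mapsto a$ is an
$L_\infty$-morphism representing the induced one. Its linear part $\iota_x-\eta$ is
the inclusion of complexes, written with the signs of Appendix~\ref{app:MC}.
\end{proof}

Formula \eqref{eq:embedding} should be compared with the embedding of \cite{MZ25},
where Bernoulli coefficients are found by solving an Ansatz. Putting the three
theorems together, we recover the main diagram of \cite{FMi26}.

\begin{theorem}[Theorems A, B, C]\label{thm:ABC}
There is a homotopy commutative diagram of $L_\infty$-algebras
\[
\begin{tikzcd}[column sep=huge]
 \Rog^{r-1}_\sigma\ar[r]\ar[d] &
 \Xham\ar[r,"\iota_\infty\sigma"]\ar[d,"\Lie"'] & T\ar[d,hook]\\
 \Cour^{r-1}_\sigma\ar[r,"p"]\ar[d,"\Psi"'] &
 \g_{r,\sigma}^{\geq0}\ar[r,hook]\ar[d,"\Phi_\sigma"']
 \ar[ur,Rightarrow,"e^{t\iota}"] & \g_{r,\sigma}\ar[d,"\Phi_\sigma"]\\
 \Cour^{r}\ar[r,"p"] & \g_{r+1}^{\geq0}\ar[r,hook] & \g_{r+1}
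\end{tikzcd}
\]
whose rows are homotopy fiber sequences. The left vertical arrows, given by
\eqref{eq:embedding} and $\Psi$, are those induced by the right-hand squares. The
three unmarked squares commute strictly.
\end{theorem}

\begin{proof}
Only the strict commutativity of the lower left square has not yet been shown. We
have $p\Psi=\Gamma p$ because $\Gamma$ is a chain map. We have
$\Gamma p=\Phi_\sigma p$ by \eqref{eq:PhiGamma}, because $Q$ kills $\Omega^r$.
\end{proof}

\subsection{The linear part and Zambon's morphism}\label{sec:linear}

Zambon's morphism for $r=1$ has linear part $(X,f)\mapsto(X,df)$, whereas $\Psi$
vanishes on forms. The parity argument also produces morphisms whose linear part is
exactly $d$ on forms.

\begin{proposition}\label{prop:linear}
For each $\lambda\in\mathbb R$ there is an $L_\infty$-morphism
$\Psi^\lambda\colon\Cour^{r-1}_\sigma\to\Cour^r$, given by \eqref{eq:lambda}, whose
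linear part is $d$ in negative degrees and
$(X,\xi)\mapsto(X,d\xi+\lambda\iota_X\sigma)$ in degree zero. The morphism $\Psi^1$ is
homotopic to $\Psi$.
\end{proposition}

\begin{proof}
By \eqref{eq:affine} we may use $(x,\beta)$ as coordinates for $a=\iota_x+\alpha$.
Put $\nabla=e^{-\iota_x}De^{\iota_x}$, so that
$e^{-a}\star0=\pair\nabla{e^{-\iota_x}\sigma+\nabla\beta}$. By
Lemma~\ref{lem:getzler} and \eqref{eq:kalkman}, $a$ is Maurer--Cartan if and only if
$\nabla=D+\Lie_x$ and $e^{-\iota_x}\sigma+\nabla\beta$ has no component of form degree
less than $r$. Assume this. Let $R$ be the projection onto the form degrees
$r-1,r-3,\dots$, and set
\[
 \beta'=\lambda(1-e^{-\iota_x})\sigma-\nabla R\beta\ \in\ A\otimes\Omega^{\leq r}.
\]
Then $\nabla\beta'=\lambda\Lie_x\sigma$ has form degree $r+1$. By the same criterion,
$(x,\beta')$ is a Maurer--Cartan element of $\Cour^r$. Next,
$\nabla R\beta=[d,R]\beta+R\nabla\beta=[d,R]\beta-Re^{-\iota_x}\sigma$. As in
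Lemma~\ref{lem:parity}, $-[d,R]\beta=\hat d\beta$, where
$\hat d(b\otimes\xi)=b\otimes d\xi$. Thus
\begin{equation}\label{eq:lambda}
 \beta'=\hat d\beta+(\cosh\iota_x-1)\sigma+\lambda(1-e^{-\iota_x})\sigma ,
\end{equation}
and $(x,\beta)\mapsto(x,\beta')$ has the stated linear part. Replacing $R\beta$ by
$tR\beta$ and $A$ by $A[t,dt]$ gives a homotopy. At $t=0$ and $\lambda=1$ it gives
$\beta'=(1-e^{-\iota_x})\sigma$, that is, $\alpha'=\iota_x\sigma$, which is $\Psi$.
\end{proof}

\begin{remark}
For $r=1$, the quadratic component of $\Psi^0$ is
$((X,f),(Y,g))\mapsto\frac12(Xg-Yf)+\iota_X\iota_Y\sigma$. This is the morphism of
\cite[Thm.~7.1]{Zam12}, up to the sign convention for the twisting term.

At the end of \cite[\S3.3]{FMi26}, the linear part of the morphism of
Theorem~\ref{thm:B} is said to be homotopic to the one with $\lambda=0$. The correct
value is $\lambda=1$, and the two differ on $H^0$ when $\sigma\neq0$. Indeed, if every
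$\iota_X\sigma$ is exact, then $df\wedge\iota_X\sigma=d\iota_{fX}\sigma=0$ for all $f$
and $X$, which forces $\sigma=0$. Proposition~\ref{prop:linear} provides a morphism
with either linear part.
\end{remark}

%=================================================
\section{Outlook}\label{sec:outlook}
%=================================================

The morphism $\Psi$ is the anchor followed by the inclusion of the sections of the
graph of $\sigma$, which is a higher Dirac structure in $TM\oplus\wedge^rT^*M$
\cite{Zam12}. This factorization may help with the questions on general higher Dirac
structures raised in \cite[\S5]{FMi26}. Also, the manifold entered the proof of
Theorem~\ref{thm:ABC} only through the Cartan identities and the comparison with
$T^*[r]T[1]M$. If one takes $\Getz(\g_{r,\sigma})$ as the definition of the Courant
algebra, the proof applies to any nonnegatively graded complex with a faithful Cartan
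calculus.

\appendix
%=================================================
\section{Standard facts on \texorpdfstring{$L_\infty$}{L-infinity}-algebras}
%=================================================

General references are \cite{Kon03,CL11,Man22}.

\subsection{Morphisms and Maurer--Cartan elements}\label{app:MC}

Let $s\colon L\to L[1]$ be the identity, viewed as a map of degree $-1$. A
skew-symmetric $k$-linear map $\mu$ corresponds to the symmetric map
\[
 \tilde\mu(sv_1,\dots,sv_k)=(-1)^{|\mu|+\sum_i(k-i)|v_i|}\,s\mu(v_1,\dots,v_k).
\]
Let $u\in A\otimes L$ have degree one. Its curvature for brackets $(\ell_k)$, and the
generating series of a sequence $(f_k)$ of maps of degrees $1-k$, are defined by
\[
 -s\curv(u)=\delta(su)+\sum_{k\geq1}\frac1{k!}\tilde\ell_k(su,\dots,su),\qquad
 s f(u)=\sum_{k\geq1}\frac1{k!}\tilde f_k(su,\dots,su).
\]
The Maurer--Cartan equation is $\curv(u)=0$. In a DGLA,
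$\curv(u)=\partial u+\frac12[u,u]$. If $u=\sum b_i\otimes v_i$ with all $v_i$ of degree
zero, the terms of arity $k$ in $\curv(u)$ and in $f(u)$ are respectively
\begin{equation}\label{eq:signs}
\begin{gathered}
 -\sum_{i_1<\dots<i_k}b_{i_k}\cdots b_{i_1}\otimes\ell_k(v_{i_1},\dots,v_{i_k}),\\
 (-1)^{k-1}\sum_{i_1<\dots<i_k}b_{i_k}\cdots b_{i_1}\otimes f_k(v_{i_1},\dots,v_{i_k}).
\end{gathered}
\end{equation}
We identify $\Getz(\g)[1]$ with $\g^{<0}$ by $sv\mapsto(-1)^{|v|}v$, where $|v|$ is the
degree in $\Getz(\g)$, and we set $\tilde\ell_k=q_k$. Then $\ell_1=q_1$, and
$s(x,\eta)=\iota_x-\eta$ for an element $(x,\eta)$ of degree one of
$A\otimes\Cour^{r-1}_\sigma$.

An $L_\infty$-morphism preserves Maurer--Cartan elements. Conversely, suppose that the
generating series of a sequence $(f_k)$ from $L$ to $L'$ does so, and let
$F\colon S^{\geq1}(L[1])\to S^{\geq1}(L'[1])$ be the associated coalgebra map. Its source
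is the union of its finite-dimensional differential graded subcoalgebras $C$. For
$A=C^*$, Maurer--Cartan elements are the same as differential graded coalgebra maps
defined on $C$, and the generating series acts by composition with $F$. Applying it to
the inclusion of $C$ shows that $F|_C$ commutes with the differentials. So $F$ is an
$L_\infty$-morphism, and it is determined by its effect on Maurer--Cartan elements.

On such elements $\delta u$ is itself a power series in $u$. This is why expressions
such as $e^{th(u)}\star f(u)$, which involve $\delta$, also define
$L_\infty$-morphisms.

\subsection{Homotopy fibers}\label{app:fiber}

Let $f\colon\h\to\g$ be an $L_\infty$-morphism of DGLAs. Its homotopy fiber $\hofib(f)$
is the pullback along $f$ of the evaluation at $t=1$,
\[
 \{m\in\g[t,dt]: m(0)=0\}\longrightarrow\g ,
\]
which is a surjection from an acyclic DGLA. A Maurer--Cartan element of $\hofib(f)$ is
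a Maurer--Cartan element $u$ of $\h$ together with a path from $0$ to $f(u)$, that is,
a Maurer--Cartan element of $\g[t,dt]$ with these endpoints. Integration over $[0,1]$
is a quasi-isomorphism from the underlying complex of $\hofib(f)$ to the shifted cone
$\h\oplus\g[-1]$ of $f_1$.

Suppose we are given an $L_\infty$-morphism $\pi\colon K\to\h$ and a power series $h$
with $e^{h(u)}\star0=f\pi(u)$. Then $u\mapsto(\pi(u),e^{th(u)}\star0)$ is an
$L_\infty$-morphism $K\to\hofib(f)$. After integration its linear part is
$(\pi_1,h_1)$, up to the sign of the shift. So these data exhibit $K$ as a homotopy
fiber of $f$ exactly when this map to the shifted cone is a quasi-isomorphism.

A strictly commutative square induces a morphism of homotopy fibers, by applying its
vertical arrows to the point and to the path. In the same way, a homotopy of the
vertical arrows through commutative squares induces a homotopy of these morphisms. If
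the square commutes only up to a given homotopy, one then concatenates the image of the
path with that homotopy.

For gauge paths, concatenation is multiplication. Precisely, if $e^l=e^ke^h$, then
$e^{th}\star0$ followed by $e^{tk}\star(e^h\star0)$ is homotopic to $e^{tl}\star0$ with
fixed endpoints. Indeed, $e^{\tau k}e^{th}\star0$ is a Maurer--Cartan element over the
triangle $0\leq\tau\leq t\leq1$. Its edges are the two given paths and
$e^{tk}e^{th}\star0$. The last one is carried to $e^{tl}\star0$ by
$e^{tl}e^{-th}e^{-tk}$, which is the exponential of an element vanishing at $t=0$ and
$t=1$.

\end{document}
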